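\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\setlist[enumerate,1]{label=(\arabic*)}
\numberwithin{equation}{section}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Observable orbits near saddles of generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two statements for $C^1$-generic diffeomorphisms in every dimension.
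Lebesgue almost every orbit whose limit set is totally disconnected and contains
a periodic point converges to a sink. Almost every orbit that lingers for more
than logarithmically long times near a saddle or a horseshoe with one-dimensional
unstable manifolds has a Lyapunov stable homoclinic class as its limit set.
Thus historic behavior of Colli--Vargas type on a set of positive measure,
although locally dense, is not $C^1$-generic.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether historic behavior can be seen with positive probability
in a typical diffeomorphism. We first recall the terms. Let $f$ be a
diffeomorphism of a closed connected Riemannian manifold $M$ of dimension
$d\geq2$, with normalized volume $\Leb$. Following Ruelle \cite{Ru}, the orbit of
$x$ has \emph{historic behavior} if the averages
\[
  \frac1n\sum_{i=0}^{n-1}\varphi(f^i(x))
\]
fail to converge for some continuous function $\varphi$. We call a behavior
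\emph{observable} if it occurs on a set of positive volume. Takens' last problem
\cite{Ta} asks whether observable historic behavior occurs in a persistent class
of systems.

In the topological sense historic behavior is abundant. Barrientos, Kiriki,
Nakano, Raibekas and Soma \cite{BKNRS} proved that, $C^1$-generically, it is
residual in each homoclinic class containing saddles of different indices; see
also \cite[Sec.~9]{ABC}. They asked whether it is observable throughout
persistent classes near heterodimensional cycles. Most of the positive results on
Takens' problem descend from the construction of Colli and Vargas \cite{CV}, in
which a wandering domain makes longer and longer visits to a horseshoe and
returns through a tangency. This construction has been carried out for
\emph{dense} subsets of several open sets of diffeomorphisms
\cite{KS,BB,Ba,KNS2}, most recently in the $C^1$ topology by Soma and Tomizawa
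\cite{ST}. Whether ``dense'' can be replaced by ``residual'' was asked in
\cite{KNS1} for higher regularity, and a related question about saddles that
attract statistically was asked in \cite{Sa} for the $C^1$ topology.

The negative results closest to ours are the following. Santiago \cite{Sa} showed
that a Dirac physical measure of a $C^1$-generic diffeomorphism is carried by a
sink if its basin is dense. Guarino, Guih\'eneuf and Santiago \cite{GGS} reached
the same conclusion when the basin is dense in some open set. They also built
examples in which the basin of a saddle, or a set of historic points, has positive
volume and is nowhere dense. On surfaces, Araujo \cite{Ar} described almost every
orbit of a generic diffeomorphism with finitely many sinks. In every dimension
the limit set of a \emph{generic} point is Lyapunov stable \cite{MP,BC}, but this
gives no information on almost every point. Our results concern almost every
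point. They allow infinitely many sinks and make no topological assumption on
the set of initial points.

\smallskip

We need some terminology. A basic set is a transitive, locally maximal hyperbolic
set. By a \emph{saddle set} we mean either
\begin{itemize}
\item a hyperbolic periodic orbit that is not a sink, or
\item a totally disconnected basic set with a dominated splitting
$E\oplus E^{uu}$ in which $E^{uu}$ is one-dimensional and uniformly expanded.
\end{itemize}
The second case includes all horseshoes with one-dimensional unstable manifolds,
and the blender-horseshoes of \cite{BKNRS} with a one-dimensional strong unstable
bundle. An \emph{unstable continuum at} a saddle set $\Lambda$ is a compact
connected set, not reduced to a point, that contains some $z\in\Lambda$ and lies
in $W^u_{\rm loc}(z)$. A \emph{stable continuum at} $\Lambda$ is defined in the
same way.

Fix a compact isolating neighborhood of $\Lambda$, and let $L_t(x)$ be the largest
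number of consecutive points among $x,f(x),\dots,f^t(x)$ that lie in it. Put
\[
  \ell(x,\Lambda)=\liminf_{t\to\infty}\frac{L_t(x)}{\log t},
  \qquad
  \chi(\Lambda)=\lim_{n\to\infty}\frac1n\log\min_{z\in\Lambda}\|Df^n(z)\|>0 .
\]
Changing the neighborhood changes $L_t$ by a bounded amount, so it does not affect
$\ell(x,\Lambda)$. Our main result is the following.

\begin{mainthm}\label{thmA}
Let $f$ be a $C^1$-generic diffeomorphism of $M$. For Lebesgue almost every $x$
and every saddle set $\Lambda$ that meets $\omega(x)$, at least one of the
following holds:
\begin{enumerate}
\item\label{alt1} $\omega(x)$ contains an unstable continuum at $\Lambda$;
\item\label{alt2} $\omega(x)$ contains a stable continuum at $\Lambda$, and
$\ell(x,\Lambda)\leq 1/\chi(\Lambda)$.
\end{enumerate}
If the unstable manifolds of $\Lambda$ are one-dimensional, then in case
\ref{alt1} the set $\omega(x)$ is a Lyapunov stable homoclinic class containing
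$\Lambda$.
\end{mainthm}

Two consequences are immediate. The first has no restriction on the index or on
the speed of approach.

\begin{maincor}\label{corB}
For a $C^1$-generic diffeomorphism and almost every $x$, a totally disconnected
limit set $\omega(x)$ meets no saddle set. If such a limit set contains a periodic
point, then it is a sink, and $x$ does not have historic behavior.
\end{maincor}

\begin{maincor}\label{corC}
For a $C^1$-generic diffeomorphism and almost every $x$, if
$\ell(x,\Lambda)>1/\chi(\Lambda)$ for a saddle set $\Lambda$ with one-dimensional
unstable manifolds, then $\omega(x)$ is a Lyapunov stable homoclinic class
containing $\Lambda$. In particular $\omega(x)$ contains $W^u(\Lambda)$.
\end{maincor}

Genericity cannot be dropped. For the orbits constructed in \cite{ST}, the $k$-th
visit to the blender lasts $k^2+O(k)$ iterates, and consecutive visits are
separated by a bounded number of iterates near a tangency. Thus $\ell=\infty$,
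while the limit set does not contain the unstable manifolds of the blender.
Diffeomorphisms for which such orbits are observable are dense in a $C^1$-open
set. By Corollary~\ref{corC} they form a meager set. The same applies to any other
construction that satisfies the hypothesis of one of the corollaries and violates
its conclusion on a set of positive volume. For such orbits, therefore, Takens'
problem has a negative answer in the $C^1$ topology if ``persistent'' means open
or locally residual.

We do not settle the $C^1$ version of the problem completely.
Theorem~\ref{thmA} says nothing about limit sets that meet no saddle set, and it
does not prove convergence of averages in cases \ref{alt1} and \ref{alt2}. Two
questions remain.

\begin{question}
Does the set of points with historic behavior have zero volume for every
$C^1$-generic diffeomorphism?
\end{question}

\begin{question}
Can alternative \ref{alt2} be deleted from Theorem~\ref{thmA}?
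\end{question}

The main tool is a connecting lemma (Theorem~\ref{thm-connect}) that treats many
orbits with a single perturbation. Hayashi's lemma \cite{Ha} redirects one orbit,
which carries no volume. Ours redirects every orbit that follows a saddle set for
a long time, provided it avoids a thin transition layer on the way. Spreading a
displacement over many iterates goes back to Pugh \cite{Pu}. Moving a definite
amount of volume by a $C^1$-small perturbation is an idea used by Avila and Bochi
\cite{AB}, and the use of gaps in Cantor sets recalls Moreira \cite{Mo}.

The paper is organized as follows. In Section~\ref{S2} we describe the
neighborhoods of saddle sets in which we perturb
(Definitions~\ref{def-block} and~\ref{def-gate}). Section~\ref{S3} proves the
connecting lemma. In Section~\ref{S4} we combine it with the semicontinuity of the
volume of an open basin, first for a fixed neighborhood
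(Theorem~\ref{thm-fixed}), and then deduce Theorem~\ref{thmA}.

\section{Blocks and gates}\label{S2}

For an open set $U\subset M$ and $-\infty\leq a\leq b\leq\infty$, write
\[
  U_f[a,b]=\{y\in M: f^i(y)\in\overline U\text{ for all integers } i\in[a,b]\}.
\]
We abbreviate $\Lambda_U=U_f[-\infty,\infty]$, $W^u_U=U_f[-\infty,0]$ and
$W^s_U=U_f[0,\infty]$. These sets are compact and decrease as the interval grows.
Hence, if $F$ is compact, $O$ is open and $F\cap U_f[a,b]\subset O$, then the same
inclusion holds for some finite subinterval and for every $g$ close to $f$. We
refer to this fact as \emph{compactness}.

\subsection{Blocks}

\begin{definition}[Block]\label{def-block}
Let $\lambda>1$. An open set $U$ is a \emph{$\lambda$-block} for $f$ if there are
a smooth function $\phi:M\to\mathbb R$ and a $C^1$-neighborhood of $f$ in which
every $C^\infty$ diffeomorphism $g$ has the following properties:
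\begin{enumerate}
\item\label{b1} $\Leb(U_g[0,\infty])=0$;
\item\label{b2} there is $C=C(g)$ such that, for $0\leq i\leq m$ and
$y\in U_g[0,m]$,
\begin{align}
  \|Dg^m(y)\|&\geq C^{-1}\lambda^m,\label{E1}\\
  \|Dg^i(y)\|\,\|Dg^{m-i}(g^i(y))\|&\leq C\|Dg^m(y)\|,\label{E2}\\
  \|Dg^m(y)\|&\leq C\,|\nabla(\phi\circ g^m)(y)|.\label{E3}
\end{align}
\end{enumerate}
\end{definition}

Being a block is an open condition on $f$, and it passes to open subsets of $U$.
We call a periodic orbit \emph{simple} if its eigenvalues of largest modulus are
either one simple real eigenvalue or one pair of simple non-real eigenvalues. All
periodic orbits of a generic diffeomorphism are hyperbolic and simple.

\begin{lem}\label{lem-block}
Let $\Lambda$ be a saddle set of $f$, simple if it is a periodic orbit, and let
$1<\lambda<e^{\chi(\Lambda)}$. Then every sufficiently small open neighborhood $U$
of $\Lambda$ is a $\lambda$-block with $\Lambda_U=\Lambda$.
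\end{lem}

\begin{proof}
For small $U$ and $g$ close to $f$, the set $U_g[0,\infty]$ lies in the stable set
of the continuation of $\Lambda$. This continuation is a basic set. It is not an
attractor, since it is totally disconnected and has non-trivial unstable
manifolds. If $g$ is $C^2$, its stable set therefore has zero volume
\cite[Thm.~4.11]{Bo}. This gives \ref{b1}. To prove \ref{b2}, we write $\asymp$ for
equality up to a factor bounded independently of $y$ and $m$.

Suppose first that $\Lambda$ has a splitting $E\oplus E^{uu}$ with
$\dim E^{uu}=1$. This includes periodic orbits whose top eigenvalue is real. Take
an adapted metric \cite{Go}, a narrow cone field $\mathcal C$ around $E^{uu}$, and
a narrow cone field $\mathcal C^*$ of covectors around the annihilator of $E$. For
small $U$ and $g$ close to $f$, the following hold along orbit segments in
$\overline U$: the derivative preserves $\mathcal C$; pull-back preserves
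$\mathcal C^*$; and $|Dg^m v|\geq C^{-1}\lambda^m|v|$ for $v\in\mathcal C$.
Moreover $|\eta(v)|\asymp|\eta||v|$ for $\eta\in\mathcal C^*$ and
$v\in\mathcal C$. Since $\Lambda$ is totally disconnected, it is covered by
finitely many disjoint small charts. Taking $\phi$ affine in each of them and
shrinking $U$, we get $0\neq d\phi\in\mathcal C^*$ on $\overline U$. For a unit
vector $v\in\mathcal C(y)$ we then have
\[
  |Dg^m(y)v|\asymp|d\phi(Dg^m(y)v)|\asymp|\nabla(\phi\circ g^m)(y)| .
\]
The right side does not depend on $v$, and $\mathcal C(y)$ contains a uniformly
non-degenerate basis. So all three quantities are $\asymp\|Dg^m(y)\|$. This gives
\eqref{E1} and \eqref{E3}, and \eqref{E2} follows from the chain rule applied
to $v$.

Suppose now that $\Lambda$ is a periodic orbit with a non-real pair of top
eigenvalues. Choose charts along its continuation, depending continuously on $g$,
in which the derivative at each point of the orbit is a map $A$ of the following
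form. It preserves an orthogonal splitting $E\oplus F$, it is $\mu$ times an
isometry on the plane $F$, and $\|A|_E\|\leq\mu'<\mu$. Here $\mu>\lambda$. On
$\overline U$ we have $Dg=A+R$ with $\|R\|\leq(\mu-\mu')/10$. The covector cone
$\{|\eta_E|\leq|\eta_F|\}$ is then preserved by pull-back, and on it $|\eta_F|$ is
multiplied by at least $\mu-2\|R\|$. Choose $\phi$ with $d\phi\neq0$ in this cone
on $\overline U$. An orbit segment in $\overline U$ is exponentially close to the
periodic orbit away from its two ends. As $g$ is $C^2$, the sum of the norms
$\|R\|$ along it is bounded independently of its length. Hence
$\|Dg^m(y)\|\asymp\mu^m\asymp|\nabla(\phi\circ g^m)(y)|$, which proves \ref{b2}.
\end{proof}

In a block, a vector field of bounded $C^1$ norm can move the $m$-th image of a
point at a prescribed speed, however large $m$ is.

\begin{lem}\label{lem-field}
Let $U$ be a $\lambda$-block for a $C^\infty$ diffeomorphism $f$, and let
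$\beta:M\to[0,1]$ be smooth. Put $\pi_m=\phi\circ f^m$. On the open set
$\bigcap_{i=0}^m f^{-i}(U)$ define
\[
  Y_m=(\beta\circ f^m)\,\frac{\nabla\pi_m}{|\nabla\pi_m|^2}.
\]
Then $d\pi_m(Y_m)=\beta\circ f^m$, and there is $C_1$, independent of $m$, such
that
\[
  |Y_m|\leq C_1\lambda^{-m},\qquad \|\nabla Y_m\|\leq C_1 .
\]
\end{lem}

\begin{proof}
The identity is clear, and the bound on $|Y_m|$ follows from \eqref{E1} and
\eqref{E3}. Fix $y$ and put $a_i=\|Df^i(y)\|$. By \eqref{E1} and \eqref{E2},
\[
  a_i\leq C^2\lambda^{i-m}a_m,\qquad
  \|Df^{m-i-1}(f^{i+1}(y))\|\leq Ca_m/a_{i+1}.
\]
Also $a_i\leq\|Df^{-1}\|\,a_{i+1}$. The chain rule for second derivatives gives,
with constants independent of $m$,
\[
  \|\Hess\pi_m(y)\|
  \lesssim a_m^2+\sum_{i=0}^{m-1}\|Df^{m-i-1}(f^{i+1}(y))\|\,a_i^2
  \lesssim a_m^2+a_m\sum_{i=0}^{m-1}a_i\lesssim a_m^2 .
\]
Hence
$\|\nabla Y_m\|\lesssim a_m/|\nabla\pi_m|+\|\Hess\pi_m\|/|\nabla\pi_m|^2$, which
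is bounded by \eqref{E3}.
\end{proof}

\subsection{Gates}

For a smooth function $\beta:M\to[0,1]$, let $T(\beta)$ be the closure of
$\{0<\beta<1\}$. Note that
\begin{equation}\label{eq-T}
  \supp\beta\setminus\{\beta=1\}\subset T(\beta).
\end{equation}

\begin{definition}[Gate]\label{def-gate}
A \emph{$\lambda$-gate} for $f$ is a quadruple $(U,U',\beta,V)$ in which $U$ is a
$\lambda$-block, $U'$ and $V$ are open sets with $\overline{U'}\subset U$, and
$\beta:M\to[0,1]$ is smooth, such that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\Lambda_U\subset U'\cap\interior\{\beta=1\}$;
\item\label{G2} $f^{-i}(W^u_U\cap\supp\beta)\subset U'$ for all $i\geq0$;
\item\label{G3} $W^u_U\cap T(\beta)\subset V$.
\end{enumerate}
A \emph{cutoff} for the gate is a smooth function $\rho:M\to[0,1]$ with $\rho=1$
on $U'$ and $\supp\rho\subset U$. It is \emph{separating} if
\begin{enumerate}[label=(G\arabic*),start=4]
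\item\label{G4} $W^s_U\cap T(\rho)\subset V$.
\end{enumerate}
\end{definition}

By \ref{G1} and compactness there is $r\geq1$ such that
\begin{equation}\label{eq-r}
  U_g[-r,r]\subset U'\cap\interior\{\beta=1\}
  \qquad\text{for all $g$ close to $f$.}
\end{equation}
In particular \ref{G2} is automatic for $i\geq r$. It follows that
\ref{G1}--\ref{G4} are open conditions on $f$. From \eqref{eq-r}, \ref{G2} and
compactness we also get, for all large $n$,
\begin{equation}\label{eq-inside}
  z\in U_f[0,n],\quad f^n(z)\in\supp\beta
  \quad\Longrightarrow\quad f^i(z)\in U'\ \text{ for } r\leq i\leq n .
\end{equation}

Let $\mathcal B$ be the family of finite unions of members of a countable basis of
$M$. For each pair $B,B'\in\mathcal B$ with $\overline B\subset B'$, fix a smooth
function $M\to[0,1]$ equal to $1$ on $B$ and supported in $B'$. We call gates and
cutoffs \emph{rational} if they are made of these sets and functions. There are
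countably many of them.

\begin{lem}\label{lem-gate}
Let $\Lambda$ and $\lambda$ be as in Lemma~\ref{lem-block}, and let $K$ be a
compact invariant set containing no unstable continuum at $\Lambda$. Then $f$ has
a rational $\lambda$-gate with $\Lambda_U=\Lambda$ and
$\overline V\cap K=\emptyset$. If $K$ contains no stable continuum at $\Lambda$
either, the gate can be chosen to have a rational separating cutoff.
\end{lem}

\begin{proof}
Take a $\lambda$-block $U\in\mathcal B$ with $\Lambda_U=\Lambda$, and put
$Y=K\cap W^u_U$. Let $X$ be a connected component of $Y$ containing a point
$z\in\Lambda$. The connected sets $f^{-n}(X)$ approach the totally disconnected
set $\Lambda$, so their diameters tend to zero. Thus
$f^{-n}(X)\subset K\cap W^u_{\rm loc}(f^{-n}(z))$ for large $n$, and the hypothesis
gives $X=\{z\}$.

A component of a compact metric space is the intersection of its open and closed
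neighborhoods. So for any open set $O\supset\Lambda$ there is a relatively open and
closed set $Y_0\subset Y$ with $Y\cap\Lambda\subset Y_0\subset O$. The compact sets
$Y_0\cup\Lambda$ and $Y\setminus Y_0$ are disjoint. Hence there is a rational
function $\beta$, supported in $O$ and equal to $1$ near $\Lambda$, such that
$K\cap W^u_U\cap T(\beta)=\emptyset$.

If $K$ contains no stable continuum at $\Lambda$, the same argument for $f^{-1}$
gives a rational function $\rho$, supported in $U$ and equal to $1$ near $\Lambda$,
such that $K\cap W^s_U\cap T(\rho)=\emptyset$.

We now make the choices in order. Choose $\rho$ first, if it is needed. Next take a
neighborhood $U'\in\mathcal B$ of $\Lambda$ with $\overline{U'}\subset U$, on which
$\rho=1$. Backward orbits of points of $W^u_U$ approach $\Lambda$ uniformly, so
there is a neighborhood $O$ of $\Lambda$ with $f^{-i}(W^u_U\cap O)\subset U'$ for
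all $i\geq0$. Choose $\beta$ for this $O$. The compact sets $W^u_U\cap T(\beta)$
and $W^s_U\cap T(\rho)$ are disjoint from $K$, so some $V\in\mathcal B$ with
$\overline V\cap K=\emptyset$ contains them.
\end{proof}

\section{Connecting many orbits through a gate}\label{S3}

The next result is the key to Theorem~\ref{thmA}. Its main feature is that there is
no bound on the time an orbit takes to reach the gate, nor on what it does
beforehand, as long as it avoids the layers $V$ and $V'$.

\begin{thm}\label{thm-connect}
Let $(U,U',\beta,V)$ be a $\lambda$-gate for a $C^\infty$ diffeomorphism $f$, and
let $r$ be as in \eqref{eq-r}. Fix $1<\theta<\lambda$, an integer $k\geq0$ and a
$C^1$-neighborhood $\mathscr U$ of $f$. Then there is an integer $N\geq1$ such that
the following holds for all large $n$.

Let $\rho$ be a cutoff with $|\nabla\rho|\leq\theta^n$, and let $V'$ be an open set
containing
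\[
  T_n=\{y: d(y,T(\rho))\leq\theta^{-n}\}\cap U_f[1,n-N].
\]
Then there are a continuous family of diffeomorphisms $(h_s)_{0\leq s\leq N}$ and a
$C^1$-neighborhood $\mathscr V\subset\mathscr U$ of $f$ with the following
property. For every $g\in\mathscr V$, all the maps $g\circ h_s$ belong to
$\mathscr U$. Moreover, suppose that an orbit $x_t=g^t(x)$ satisfies, for some
$\tau$,
\begin{enumerate}[label=(\alph*)]
\item\label{ha} $x_t\notin U_f[0,n-N]$ for $0\leq t\leq k+N$;
\item\label{hb} $x_t\notin V$ for $t\geq k$, and $x_t\notin V'$ for
$k\leq t\leq\tau$;
\item\label{hc} some $n+2r+1$ consecutive points among $x_0,\dots,x_\tau$ lie in
$\overline U$.
\end{enumerate}
Then the set of $s\in[0,N]$ for which the $(g\circ h_s)$-orbit of $x$ visits $V$ at
some time $t\geq k$ has length at least $N/2$.
\end{thm}

\begin{proof}
Let $C_1$ be given by Lemma~\ref{lem-field}. Choose $\varepsilon>0$ and a
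neighborhood $\mathscr V_0\subset\mathscr U$ of $f$ such that
$g\circ h\in\mathscr U$ whenever $g\in\mathscr V_0$ and $h$ is the time-one map of a
vector field $X$ with $|X|,\|\nabla X\|\leq2C_1\varepsilon$. Fix an integer
\[
  N\geq\max\{r,\ 2\varepsilon^{-1}\osc\phi\},
  \qquad\text{where }\osc\phi=\max\phi-\min\phi .
\]
Below, $C_N$ denotes constants that do not depend on $n$ or $\rho$.

We first define the perturbation. The function
\[
  w(z)=\bigl(1-\rho(f^{-1}(z))\bigr)\prod_{i=0}^n\rho(f^i(z))
\]
is a smoothed indicator of the orbits that have just entered the block and will
stay in it for $n$ steps. Put
\[
  \Sigma_0=\supp w\cap f^{-n}(\supp\beta),\qquad
  \Sigma=\bigcup_{j=0}^{N-1}f^j(\Sigma_0)\subset U_f[0,n-N].
\]
For $0\leq j<N$, the vector field
\[
  X_j=(w\circ f^{-j})\,Y_{n-j},
\]
extended by zero, is smooth on $M$ and vanishes outside $f^j(\Sigma_0)$. It
satisfies $|X_j|\leq C_1\lambda^{N-n}$.

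By \eqref{eq-inside}, near each point of $\Sigma_0$ the factors $\rho\circ f^i$ of
$w$ with $i\geq r$ are identically $1$. Hence
$|\nabla(w\circ f^{-j})|\leq C_N\theta^n$ on $f^j(\Sigma_0)$, and
\[
  \|\nabla X_j\|\leq C_1\,w\circ f^{-j}+C_N(\theta/\lambda)^n .
\]
The weights add up to at most $1$, because the second sum below telescopes:
\[
  \sum_{j=0}^{N-1}w(f^{-j}(y))
  \leq\sum_{j=0}^{N-1}\bigl(1-\rho(f^{-j-1}(y))\bigr)\prod_{i=0}^j\rho(f^{-i}(y))
  \leq1 .
\]
For $0\leq s\leq N$, let $h_s$ be the time-one map of
\[
  X^s=\varepsilon\sum_{j=0}^{N-1}s_jX_j,\qquad s_j=\min\{1,\max\{0,s-j\}\}.
\]
For large $n$ we have $|X^s|,\|\nabla X^s\|\leq2C_1\varepsilon$, so
$g\circ h_s\in\mathscr U$ for all $g\in\mathscr V_0$. Each $h_s$ is the identity
outside $\Sigma$.

By \ref{G3} and compactness, the compact set $V_0=T(\beta)\cap U_f[-n,0]$ lies in
$V$ for large $n$. Choose open sets $V_1\supset V_0$ and $V_1'\supset T_n$ whose
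closures lie in $V$ and $V'$ respectively. Consider the compact set
\[
  \Sigma_*=\{z\in\Sigma_0: f^n(z)\notin V_1,\ \
  f^i(z)\notin V_1'\text{ for }-1\leq i\leq N\}.
\]

\begin{claim}\label{claim}
For large $n$, the set $\Sigma_*$ lies in the interior of $\Sigma_0$. For each
$z\in\Sigma_*$, the set of $s\in[0,N]$ such that $(f\circ h_s)^n(z)\in V_0$ has
length at least $N/2$.
\end{claim}

We first derive the theorem from the claim. From now on $n$ and $\rho$ are fixed.
By taking $\mathscr V\subset\mathscr V_0$ small we may assume that \eqref{eq-r}
holds on $\mathscr V$. We may also assume that $g^i$ is as close as we wish to
$f^i$ for $|i|\leq2n$, and that $(g\circ h_s)^n$ is as close as we wish to
$(f\circ h_s)^n$, uniformly in $s$. The closeness needed below depends only on the
sets and functions already chosen, and not on $x$.

Let $(x_t)$ satisfy \ref{ha}--\ref{hc}. We show that this orbit meets $\Sigma$. By
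\ref{hc} there is $t'$ such that $x_t\in\overline U$ for
$t'\leq t\leq t'+n+2r\leq\tau$. By \eqref{eq-r}, $\rho(x_t)=1$ for
$t'+r\leq t\leq t'+n+r$. Let $t_0\geq0$ be the least time such that
$\rho(x_t)\geq1/2$ for all $t_0\leq t\leq t'+n+r$. Then $t_0\leq t'+r$, and
$\beta(x_{t_0+n})=1$ by \eqref{eq-r}. So $z=x_{t_0}$ satisfies
\[
  \rho(f^i(z))>0\quad(0\leq i\leq n),\qquad\beta(f^n(z))>0 .
\]
By \ref{ha} we have $t_0>k+N$. By minimality $\rho(x_{t_0-1})<1/2$, and hence
$\rho(f^{-1}(z))<1$. Thus $x_{t_0}\in\Sigma_0$.

Let $t_1$ be the first time at which the orbit meets $\Sigma$. By \ref{ha} and the
previous paragraph, $k+N<t_1\leq\tau-n$. Write $x_{t_1}=f^j(z)$ with
$z\in\Sigma_0$ and $0\leq j<N$. For $-1\leq i\leq n$, the point $f^i(z)$ is close to
$x_{t_1-j+i}$, and $k\leq t_1-j+i\leq\tau$. So \ref{hb} gives $z\in\Sigma_*$. The
point $x_{t_1-j}$ is close to $z$, and the compact set $\Sigma_*$ lies in the
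interior of $\Sigma_0$. Hence $x_{t_1-j}\in\Sigma_0$. The minimality of $t_1$ forces
$j=0$, that is, $x_{t_1}\in\Sigma_*$.

The orbits of $x$ under $g$ and under $g\circ h_s$ agree up to time $t_1$. For each
$s$ given by the claim, the point
\[
  (g\circ h_s)^{t_1+n}(x)=(g\circ h_s)^n(x_{t_1})
\]
is close to the compact set $V_0\subset V$, so it belongs to $V$. This proves the
theorem, given the claim.

\begin{proof}[Proof of Claim~\ref{claim}]
Let $z\in\Sigma_*$. For $-1\leq i\leq N$, the point $f^i(z)$ belongs to
$U_f[1,n-N]$ but not to $T_n$. So its distance from $T(\rho)$ exceeds
$\theta^{-n}$, and $\rho$ is constant, equal to $0$ or $1$, on the ball of that
radius around it. Let
\[
  B=\{z': d(f^i(z'),f^i(z))<\theta^{-n}\text{ for }-1\leq i\leq N\}.
\]
Since $z\in\supp w$, every $z'\in B$ satisfies
\begin{equation}\label{eq-sharp}
  \rho(f^{-1}(z'))=0,\qquad\rho(f^i(z'))=1\quad(0\leq i\leq N).
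\end{equation}
As $N\geq r$, it follows from \eqref{eq-inside} that
\begin{equation}\label{eq-one}
  \rho(f^i(z'))=1\quad(0\leq i\leq n)\quad\text{and}\quad w(z')=1
  \qquad\text{for }z'\in B\cap\Sigma_0 .
\end{equation}
In particular $w(z)=1$. Also $\beta(f^n(z))=1$, for otherwise \eqref{eq-T} would put
$f^n(z)$ in $V_0\subset V_1$. Hence $z$ is an interior point of $\Sigma_0$.

Next we check that only one of the vector fields acts at each step. Let $z'\in B$
and $0\leq j,j'<N$. If $j'>j$, then $w(f^{j-j'}(z'))$ contains the factor
$\rho(f^{-1}(z'))$. If $j'<j$, it contains the factor $1-\rho(f^{j-j'-1}(z'))$. Both
factors vanish by \eqref{eq-sharp}. Therefore
\begin{equation}\label{eq-single}
  X^s=\varepsilon s_jX_j\quad\text{on }f^j(B),\qquad0\leq j<N .
\end{equation}
The same argument with \eqref{eq-one} shows that
\begin{equation}\label{eq-none}
  X^s=0\quad\text{on }f^j(B\cap\Sigma_0),\qquad N\leq j\leq n .
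\end{equation}

Let $\Phi_j^t$ be the flow of $X_j$. Define a continuous path by $z(0)=z$ and
\[
  z(s)=f^{-j}\circ\Phi_j^{\varepsilon(s-j)}\circ f^j\,(z(j))
  \qquad\text{for }j\leq s\leq j+1,\quad0\leq j<N .
\]
The bound on $|X_j|$ gives $d(z(s),z)\leq C_N\lambda^{-n}$. Since $\theta<\lambda$,
the path stays in $B$ when $n$ is large. It also stays in $\Sigma_0$, because
$\Phi_j^t$ is the identity outside $f^j(\Sigma_0)$ and hence preserves that set. By
\eqref{eq-single} and \eqref{eq-none},
\[
  (f\circ h_s)^n(z)=f^n(z(s))=:e(s)\in\supp\beta\cap U_f[-n,0].
\]
By \eqref{eq-one} we have $X_j=Y_{n-j}$ at $f^j(z(s))$ for $j<s<j+1$. So
Lemma~\ref{lem-field} gives
\[
  \frac{d}{ds}\,\phi(e(s))=\varepsilon\,\beta(e(s))
\]
for all non-integer $s$. Integrating,
\[
  \int_0^N\beta(e(s))\,ds\leq\varepsilon^{-1}\osc\phi\leq N/2 .
\]
Thus $\beta(e(s))<1$ on a set of parameters of length at least $N/2$. For these
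parameters $e(s)\in V_0$, by \eqref{eq-T}.
\end{proof}

The proof of Theorem~\ref{thm-connect} is complete.
\end{proof}

\section{Observable limit sets of generic diffeomorphisms}\label{S4}

We first treat a fixed gate. The volume of the set of points that visit $V$ is
lower semicontinuous in the diffeomorphism, so at a generic diffeomorphism no small
perturbation can increase it much. Theorem~\ref{thm-connect} shows that it could be
increased if too many orbits lingered in the block.

\begin{thm}\label{thm-fixed}
Fix $\lambda>1$, a quadruple $(U,U',\beta,V)$ and an integer $k\geq0$. Let $A(g)$ be
the set of $x$ such that $g^t(x)\notin V$ for all $t\geq k$. Consider either of the
following settings.
\begin{enumerate}
\item\label{s1} A function $\rho$ is fixed. The open set $\mathscr O$ consists of
the $g$ for which the quadruple is a $\lambda$-gate with separating cutoff $\rho$.
The set $Z(g)$ consists of the $x\in A(g)$ whose forward orbits have arbitrarily
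many consecutive points in $\overline U$.
\item\label{s2} Numbers $1<\theta_0<\lambda$ and $n_0$ are fixed. The open set
$\mathscr O$ consists of the $g$ for which the quadruple is a $\lambda$-gate. The
set $Z(g)$ consists of the $x\in A(g)$ such that, for every $n\geq n_0$, some $n$
consecutive points among $g^t(x)$, $0\leq t\leq\theta_0^{\,n}$, lie in
$\overline U$.
\end{enumerate}
Then $\Leb(Z(g))=0$ for all $g$ outside a meager subset of $\mathscr O$.
\end{thm}

\begin{proof}
Fix $a>0$. It suffices to show that $\{g\in\mathscr O:\Leb(Z(g))\geq a\}$ is nowhere
dense. Suppose that it is dense in a non-empty open set
$\mathscr U\subset\mathscr O$.

The set $E(g)=M\setminus A(g)$ is open, and each of its compact subsets remains in
$E(g')$ for $g'$ close to $g$. Hence $g\mapsto\Leb(E(g))$ is lower semicontinuous,
and it has a continuity point in $\mathscr U$. Shrinking $\mathscr U$ around that
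point, we find a compact set $F$ such that
\begin{equation}\label{eq-F}
  F\subset E(g)\quad\text{and}\quad\Leb(E(g)\setminus F)<a/4
  \qquad\text{for all }g\in\mathscr U .
\end{equation}
We may also assume that the Jacobians of the maps in $\mathscr U$ and of their
inverses are uniformly bounded.

Choose a $C^\infty$ diffeomorphism $f\in\mathscr U$ and $\theta\in(1,\lambda)$, with
$\theta>\theta_0$ in setting \ref{s2}. Let $N$ be given by
Theorem~\ref{thm-connect}. As $n\to\infty$, the sets $U_f[0,n-N]$ decrease to
$W^s_U$, which has zero volume. So, for large $n$ and every $g\in\mathscr U$,
condition \ref{ha} fails only on a set of volume less than $a/4$. In each setting we
now find $\rho$, $V'$ and $g\in\mathscr V$ such that \ref{ha}--\ref{hc} hold on a
set $Z'\subset Z(g)$ with $\Leb(Z')\geq a/2$.

In setting \ref{s1}, we have $|\nabla\rho|\leq\theta^n$ for large $n$. The compact
sets $T_n$ decrease to $T(\rho)\cap U_f[1,\infty]$. This set equals
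$T(\rho)\cap W^s_U$, because $T(\rho)\subset U$, and so it lies in $V$ by \ref{G4}.
For large $n$ we may therefore take $V'=V$. By density there is $g\in\mathscr V$
with $\Leb(Z(g))\geq a$. Every $x\in Z(g)$ satisfies \ref{hb} and \ref{hc} for some
$\tau$. We let $Z'$ be the set of those that also satisfy \ref{ha}.

In setting \ref{s2}, the set $\{(g,x):x\in Z(g)\}$ is closed. So
$g\mapsto\Leb(Z(g))$ is upper semicontinuous, and density gives $\Leb(Z(f))\geq a$.
We take $g=f$ and $\tau=\lfloor\theta_0^{\,n+2r+1}\rfloor$. Then \ref{hc} holds on
$Z(f)$ for large $n$.

It remains to choose a cutoff whose transition layer is missed by most of these
orbits. Let $\psi$ be a smooth function equal to $0$ on $U'$ and to $3$ outside $U$.
Let $\rho_0:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$
on $[1,\infty)$. Put $D=\|\rho_0'\|_\infty\|\nabla\psi\|_\infty$ and
$D'=D+\|\nabla\psi\|_\infty+1$. For $c\in[0,1]$, define
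\[
  \rho_c=\rho_0\Bigl(\frac{\psi-c}{D\theta^{-n}}\Bigr),\qquad
  V'_c=\{|\psi-c|<D'\theta^{-n}\}.
\]
For large $n$, each $\rho_c$ is a cutoff with $|\nabla\rho_c|\leq\theta^n$, and
$V'_c$ contains the corresponding set $T_n$. A given point lies in $V'_c$ only for a
set of $c$ of length at most $2D'\theta^{-n}$. By Fubini's theorem there is $c$ such
that
\[
  \Leb\{x: f^t(x)\in V'_c\text{ for some }0\leq t\leq\tau\}
  \leq2D'(\tau+1)\theta^{-n}.
\]
Since $\theta>\theta_0$, this is less than $a/4$ for large $n$. We take
$\rho=\rho_c$ and $V'=V'_c$. We let $Z'$ be the set of points of $Z(f)$ that satisfy
\ref{ha} and lie outside the set just estimated.

In both settings, Theorem~\ref{thm-connect} and Fubini's theorem give $s$ such that
$g\circ h_s\in\mathscr U$ and
\[
  \Leb\bigl(Z'\cap E(g\circ h_s)\bigr)\geq\tfrac12\Leb(Z')\geq a/4 .
\]
But $Z'\subset A(g)$ is disjoint from $F$. This contradicts \eqref{eq-F}.
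\end{proof}

To identify the limit set in case \ref{alt1} we need a generic property, which is a
standard consequence of the connecting lemmas. Write $y\dashv y'$ if there are
pseudo-orbits from $y$ to $y'$ with arbitrarily small jumps. We use two known
results.
\begin{itemize}
\item (Bonatti--Crovisier \cite{BC}.) For generic $f$, if $y\dashv y'$, then every
neighborhood of $y$ has a forward iterate meeting any given neighborhood of $y'$.
Moreover, the chain class of a periodic point is its homoclinic class.
\item (Hayashi \cite{Ha}; see \cite{WX}.) Let $y$ be a non-periodic point of $f$ and
$\mathscr U$ a $C^1$-neighborhood of $f$. There are $L$ and $\kappa>1$ with the
following property, for all small $\delta$. Put
$\Delta=\bigcup_{|i|\leq L}f^i(B(y,\delta))$. If $p,p'\notin\Delta$, and both the
forward orbit of $p$ and the backward orbit of $p'$ meet $B(y,\delta/\kappa)$, then
$p'$ lies on the forward orbit of $p$ for some $g\in\mathscr U$ equal to $f$ outside
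$\Delta$.
\end{itemize}

\begin{lem}\label{lem-branch}
Let $f$ be $C^1$-generic. Let $q$ be a periodic point with one-dimensional unstable
manifold, $\Gamma$ a component of $W^u(q)\setminus\{q\}$, and $G$ the closure of the
orbit of $\Gamma$. If $y\in\Gamma$ and $y\dashv y'$, then $y'\in G$.
\end{lem}

\begin{proof}
The compact set $G$ depends lower semicontinuously on the diffeomorphism, so it is
continuous at generic $f$. This holds simultaneously for all $q$ and $\Gamma$.
Suppose that $y'\notin G$, and take a ball $B$ around $y'$ whose closure is disjoint
from $G$.

Apply Hayashi's lemma at $y$, with $\mathscr U$ arbitrarily small and
$p=f^{-L-1}(y)$. For small $\delta$, the tube $\Delta$ is disjoint from $B$, from
the backward orbit of $p$, and from a neighborhood of the orbit of $q$. By
\cite{BC}, the backward orbit of some $p'\in B$ meets $B(y,\delta/\kappa)$. For the
resulting map $g$, the point $p$ is still on the orbit of the continuation of
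$\Gamma$, and hence so is $p'$. This contradicts the continuity of $G$ at $f$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thm-fixed} to all rational gates and cutoffs, all rational
$\lambda$ and $\theta_0$, and all $k$ and $n_0$. Let $f$ lie outside the resulting
countably many meager sets. Assume also that its periodic orbits are hyperbolic and
simple, and that it satisfies Lemma~\ref{lem-branch} and the conclusions of
\cite{BC}. The union of the sets $Z(f)$, over all choices for which
$f\in\mathscr O$, has zero volume. Let $x$ lie outside this union.

Suppose that a saddle set $\Lambda$ meets $\omega(x)$ and that \ref{alt1} fails. We
apply Lemma~\ref{lem-gate} with $K=\omega(x)$. For any gate it provides,
$\overline V\cap\omega(x)=\emptyset$, so $x\in A(f)$ for some $k$.

If $\omega(x)$ contains no stable continuum at $\Lambda$, we obtain a gate with a
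separating cutoff. The orbit of $x$ accumulates on $\Lambda$, so it has arbitrarily
many consecutive points in $U$. Thus $x\in Z(f)$ in setting \ref{s1}, a
contradiction.

If $\ell(x,\Lambda)>1/\chi(\Lambda)$, choose rational numbers
$1<\theta_0<\lambda<e^{\chi(\Lambda)}$ with $1/\log\theta_0<\ell(x,\Lambda)$, and
take a $\lambda$-gate. For all large $n$, at least $n$ consecutive points of the
orbit up to time $\theta_0^{\,n}$ lie in $\overline U$. Thus $x\in Z(f)$ in setting
\ref{s2}, again a contradiction. Hence \ref{alt2} holds.

Finally, assume that the unstable manifolds of $\Lambda$ are one-dimensional and
that \ref{alt1} holds. Then $\omega(x)$ contains an unstable arc through some
$z\in\Lambda$. The iterates of this arc grow. So there is a small $\delta>0$ such
that, for all large $n$, the set $\omega(x)$ contains an arc
$J_n\subset W^u_{\rm loc}(f^n(z))$ of length $\delta$ with endpoint $f^n(z)$.

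We claim that some $J_n$ meets the stable manifold of a periodic point
$q\in\Lambda$ transversally, possibly at an endpoint. If the interior of some $J_n$
meets $\Lambda$, this follows from the density of periodic points in $\Lambda$.
Otherwise we argue as for the boundary points of \cite{NP}. Choose $n<n'$, with
$n'-n$ large, such that $f^n(z)$ and $f^{n'}(z)$ are very close and the arcs $J_n$
and $J_{n'}$ point in the same direction. The local stable manifolds of these two
points are hypersurfaces. If they were disjoint, one of them would cut the interior
of the arc issuing from the other point. By the local product structure it would do
so at a point of $\Lambda$, which we have excluded. So $f^{n'}(z)$ lies in the local
stable manifold of $f^n(z)$. The map $f^{n'-n}$ contracts this manifold into itself,
and its fixed point is the required $q$.

By the inclination lemma, $\omega(x)$ contains a component $\Gamma$ of
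$W^u(q)\setminus\{q\}$, and hence the closure $G$ of its orbit. The set $\omega(x)$
is chain transitive. So any point attainable from it by pseudo-orbits with
arbitrarily small jumps is attainable from a point of $\Gamma$. By
Lemma~\ref{lem-branch}, such a point lies in $G\subset\omega(x)$. It follows that
$\omega(x)$ is a chain class. It is Lyapunov stable, because the points attainable
from it by $\eta$-pseudo-orbits form forward invariant neighborhoods that shrink to
it as $\eta\to0$. It contains $q$, so it is the homoclinic class of $q$ by
\cite{BC}. Being a chain class, it also contains the transitive set $\Lambda$.
\end{proof}

\begin{thebibliography}{BKNRS}

\bibitem[ABC]{ABC} F.~Abdenur, C.~Bonatti and S.~Crovisier,
\emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms},
Israel J. Math. \textbf{183} (2011), 1--60.

\bibitem[Ar]{Ar} A.~Araujo,
\emph{Exist\^encia de atratores hiperb\'olicos para difeomorfismos de
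superf\'{\i}cies}, Preprint IMPA S\'erie F, No.~23/88, 1988.

\bibitem[AB]{AB} A.~Avila and J.~Bochi,
\emph{A generic $C^1$ map has no absolutely continuous invariant probability
measure}, Nonlinearity \textbf{19} (2006).

\bibitem[Ba]{Ba} P.~G.~Barrientos,
\emph{Historic wandering domains near cycles}, Nonlinearity \textbf{35} (2022).

\bibitem[BKNRS]{BKNRS} P.~G.~Barrientos, S.~Kiriki, Y.~Nakano, A.~Raibekas and
T.~Soma, \emph{Historic behavior in nonhyperbolic homoclinic classes},
Proc. Amer. Math. Soc. \textbf{148} (2020), 1195--1206.

\bibitem[BB]{BB} P.~Berger and S.~Biebler,
\emph{Emergence of wandering stable components},
J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem[BC]{BC} C.~Bonatti and S.~Crovisier,
\emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. \textbf{158} (2004), 33--104.

\bibitem[Bo]{Bo} R.~Bowen,
\emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
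Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CV]{CV} E.~Colli and E.~Vargas,
\emph{Non-trivial wandering domains and homoclinic bifurcations},
Ergodic Theory Dynam. Systems \textbf{21} (2001), 1657--1681.

\bibitem[Go]{Go} N.~Gourmelon,
\emph{Adapted metrics for dominated splittings},
Ergodic Theory Dynam. Systems \textbf{27} (2007).

\bibitem[GGS]{GGS} P.~Guarino, P.-A.~Guih\'eneuf and B.~Santiago,
\emph{Dirac physical measures on saddle-type fixed points}, arXiv:1909.02172.

\bibitem[Ha]{Ha} S.~Hayashi,
\emph{Connecting invariant manifolds and the solution of the $C^1$ stability and
$\Omega$-stability conjectures for flows}, Ann. of Math. \textbf{145} (1997),
81--137.

\bibitem[KNS1]{KNS1} S.~Kiriki, Y.~Nakano and T.~Soma,
\emph{Emergence via non-existence of averages}, arXiv:1904.03424.

\bibitem[KNS2]{KNS2} S.~Kiriki, Y.~Nakano and T.~Soma,
\emph{Historic and physical wandering domains for wild blender-horseshoes},
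arXiv:2107.09844.

\bibitem[KS]{KS} S.~Kiriki and T.~Soma,
\emph{Takens' last problem and existence of non-trivial wandering domains},
Adv. Math. \textbf{306} (2017), 524--588.

\bibitem[MP]{MP} C.~A.~Morales and M.~J.~Pacifico,
\emph{Lyapunov stability of $\omega$-limit sets},
Discrete Contin. Dyn. Syst. \textbf{8} (2002).

\bibitem[Mo]{Mo} C.~G.~Moreira,
\emph{There are no $C^1$-stable intersections of regular Cantor sets},
Acta Math. \textbf{206} (2011).

\bibitem[NP]{NP} S.~Newhouse and J.~Palis,
\emph{Hyperbolic nonwandering sets on two-dimensional manifolds},
Dynamical Systems (Salvador, 1971), Academic Press, 1973.

\bibitem[Pu]{Pu} C.~Pugh,
\emph{The closing lemma}, Amer. J. Math. \textbf{89} (1967), 956--1009.

\bibitem[Ru]{Ru} D.~Ruelle,
\emph{Historical behaviour in smooth dynamical systems},
Global Analysis of Dynamical Systems, Inst. Phys., Bristol, 2001, 63--66.

\bibitem[Sa]{Sa} B.~Santiago,
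\emph{Dirac physical measures for generic diffeomorphisms}, arXiv:1609.03766.

\bibitem[ST]{ST} T.~Soma and S.~Tomizawa,
\emph{$C^1$-robust strong pluripotency for blender-horseshoes}, arXiv:2608.22784.

\bibitem[Ta]{Ta} F.~Takens,
\emph{Orbits with historic behaviour, or non-existence of averages},
Nonlinearity \textbf{21} (2008), T33--T36.

\bibitem[WX]{WX} L.~Wen and Z.~Xia,
\emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. \textbf{352} (2000),
5213--5230.

\end{thebibliography}

\end{document}
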